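\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bs}{\bar\sigma}
\newcommand{\Bi}{B_{\rm in}}
\newcommand{\Be}{B_{\rm ex}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\sC}{\mathsf C}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{On Stability and Convergence of the PML Method for Elastic Waves in a Half-Space with a Free Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
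We study B\'erenger's Cartesian perfectly matched layer (PML) in the time domain for an isotropic elastic half-space with a traction-free surface, in two and three dimensions. The computational box has edges and corners, the absorption profiles are arbitrary bounded nonnegative functions, and the outer walls carry roller conditions. We prove that the PML is stable for every Poisson ratio and every strength of absorption if the mean absorption is the same in all coordinate directions. Without this balance it can fail: for any given layers, a sufficiently long box has exponentially growing solutions. For strong absorption we find the threshold, including its constant. If the depth and the shear speed are one, $c_R$ is the Rayleigh speed and $b$ is the mean vertical absorption, then the critical mean horizontal absorption is $(1+o(1))c_R^2\log^2b/(16b)$ as $b\to\infty$. Finally, in a fixed box the error in the physical domain is exponentially small in the absorption, uniformly for all times. The proofs construct the truncated solution operator from an explicit waveguide Green's function and complex image sources.
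\end{abstract}

\section{Introduction}

Simulations of earthquakes, seismic surveys and ground vibration take place in a half-space whose upper boundary is free of traction. The basic model, in dimension $d=2$ or $3$, is
\begin{equation}\label{eq:lame}
\partial_t^2u-\nabla\cdot\sC\nabla u=f\quad\text{for }x_d>0,\qquad (\sC\nabla u)e_d=0\quad\text{for }x_d=0,
\end{equation}
where $x=(x',x_d)$, $x_d$ is the depth, $u$ and $f$ vanish for $t<0$, and
\[
\sC F=(c^2-2)(\operatorname{tr}F)I+F+F^T .
\]
The density and the shear speed $c_S$ are one. The pressure speed $c_P=c$ satisfies $c^2>4/3$, which covers all Poisson ratios in $(-1,1/2)$. The surface carries a Rayleigh wave, whose speed $c_R\in(0,1)$ solves $(2-c_R^2)^2=4\sqrt{(1-c_R^2)(1-c_R^2/c^2)}$.

A standard way to truncate \eqref{eq:lame} is the perfectly matched layer of B\'erenger \cite{Ber}, adapted to elasticity in \cite{ChewLiu,ColTso,KomTro}. Layers are placed on the sides and at the bottom of a box, and the top remains free. Late-time growth connected with surface waves has been reported in such computations \cite{Festa,Zeng}. An experiment does not easily show whether the growth comes from the discretization or from the PML equations themselves.

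The stability theory for elastic layers mostly concerns constant damping. B\'ecache, Fauqueux and Joly \cite{BFJ} treated the whole plane. Duru and Kreiss \cite{DK14} showed by normal modes that the boundary waves of a half-plane, including Rayleigh waves, do not grow in the layer. This was extended to first order systems \cite{DKK} and to interface waves \cite{DKW}; Laplace-space energy estimates, and experiments for the half-space with corners, are in \cite{DRGKB}. The review \cite{DKrev} draws from such analyses the principle that boundaries create no growing modes if neither the undamped boundary value problem nor the Cauchy problem for the layer has any. Time-domain analyses of layers of finite width are available for acoustics \cite{DiazJoly,ChenWu,BecKac} and for Pauli's system on a cube \cite{HalRau}. In the frequency domain, convergence is known for elastic scattering by bounded obstacles \cite{BPT,CXZ} and for Cartesian layers in scalar problems at high frequency \cite{AGS}. The scalar impedance half-space is treated in \cite{Lu26}.

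None of these results covers the full truncation of \eqref{eq:lame}, in which a free surface, variable damping, corners and outer walls occur together. Is that problem stable for long times, and does its solution converge to that of \eqref{eq:lame}? We answer both questions for roller walls. Stability depends on the shape of the box, so the principle above does not extend to this setting. We give a rule that guarantees stability at any strength of absorption, find the asymptotically sharp threshold for instability, and prove convergence uniformly in time.

Our starting point is the method of Lu, Lai and Wu \cite{LLW} for time-harmonic acoustics in two layers. They truncate the vertical variable first, compute the Green's function of the resulting waveguide, and locate the zeros of its denominator. They then repeat the side layers periodically and sum over image sources. In their problem two entire quadrants are free of zeros, and the image sum is integrated along the boundary of one of them. For an elastic plate this fails, because of the complex Rayleigh--Lamb roots. These roots produce our instability in long boxes. To prove stability in their presence, we use images for the short-time part of an auxiliary heat flow and modes for the remainder, in the manner of Ewald \cite{Ewald}.

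Section 2 formulates the PML problem and states the results. Section 3 constructs the solution operator and proves stability. Section 4 constructs growing modes, and Section 5 proves convergence. Section 6 lists some remaining questions.

\section{PML formulation and main results}

Let $0<L_j<M_j$, and define the physical and the computational box by
\[
\Bi=\prod_{j<d}(-L_j,L_j)\times(0,L_d),\qquad \Be=\prod_{j<d}(-M_j,M_j)\times(0,M_d).
\]
We take the depth as the unit of length, so $M_d=1$. The profiles $\sigma_j(x_j)\ge0$ are bounded and measurable, vanish for $|x_j|<L_j$, and are even if $j<d$. Put
\[
\bs_j=\int_0^{M_j}\sigma_j>0,\qquad a_j=\frac{\bs_j}{M_j},\qquad a=\min_{j<d}a_j,\qquad b=a_d=\bs_d,\qquad \sigma_*=\max_j\|\sigma_j\|_\infty .
\]
Thus $a_j$ is the mean absorption across the whole box in direction $j$. The split velocity--stress PML \cite{ColTso} is
\begin{equation}\label{eq:split}
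\partial_tv^0=f,\qquad(\partial_t+\sigma_j)v^j=\partial_j(\tau e_j),\qquad(\partial_t+\sigma_j)\tau^j=\sC(\partial_jv\otimes e_j),
\end{equation}
with $v=\partial_t\tilde u=\sum_{j=0}^dv^j$ and $\tau=\sum_{j=1}^d\tau^j$. The top is traction-free. On all other faces we impose the \emph{roller} conditions: the normal displacement and the tangential traction vanish. Mixed conditions of this kind allow reflection, and were used for that purpose in \cite{CXZ}.

Let $s$ be the Laplace variable, and set $\alpha_j=1+\sigma_j/s$, $\tilde\partial_j=\alpha_j^{-1}\partial_j$ and $J=\prod_j\alpha_j$. Let $V$ consist of the fields in $H^1(\Be)^d$ whose normal component vanishes on every face except the top. The transform of \eqref{eq:split}, and of the equivalent unsplit formulations, is the following problem. Find $u\in V$ such that
\begin{equation}\label{eq:var}
\mathfrak a_s(u,v):=\int_{\Be}J\,\big(\sC\tilde\nabla u:\tilde\nabla v+s^2u\cdot v\big)=\int_{\Be}Jf\cdot v\qquad\forall v\in V .
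\end{equation}
The form $\mathfrak a_s$ is bilinear and symmetric. For $|s|\ge1+\sigma_*$, Korn's inequality and $|\alpha_j-1|\le\sigma_*/|s|$ give
\[
\Re\big(\bar s\,\mathfrak a_s(u,\bar u)\big)\ge(C^{-1}\Re s-C\sigma_*)\big(\|\nabla u\|^2+|s|^2\|u\|^2\big).
\]
So the solution operator $\cR(s):f\mapsto u$ exists for large $\Re s$, and inverse Laplace transformation defines $\tilde u(t)$. This argument allows exponential growth in time.

Throughout, $N$ denotes an absolute integer, which may increase from line to line.

\begin{definition}
The PML is \emph{stable} if \eqref{eq:var} is uniquely solvable for all $f\in L^2(\Be)^d$ and all $s\ne0$ with $\Re s\ge0$, if $\cR$ is holomorphic in $\Re s>0$, and if for each $\eta>0$
\[
\|\cR(s)\|_{L^2\to H^1}\le C_\eta(1+|s|)^N\qquad(\Re s\ge0,\ |s|\ge\eta).
\]
It is \emph{unstable} if $\mathfrak a_s(\varphi,\cdot)=0$ for some $\varphi\in V\setminus\{0\}$ and some $s$ with $\Re s>0$.
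\end{definition}

In the unstable case $e^{st}\varphi$ solves the PML equations with $f=0$. In the stable case the Paley--Wiener theorem gives, for every $\eta>0$,
\[
\|e^{-\eta t}\tilde u\|_{L^2(\mathbb R;H^1(\Be))}\le C_\eta\|e^{-\eta t}f\|_{H^N(\mathbb R;L^2(\Be))},
\]
even for sources inside the layers. Stability also makes the time-harmonic problem uniquely solvable at every nonzero frequency.

Our first result requires no lower bound on the absorption.

\begin{theorem}\label{thm:bal}
If $a_1=\dots=a_d$, the PML is stable.
\end{theorem}

The next two results describe what happens when the layers are not balanced.

\begin{theorem}\label{thm:sharp}
Let
\[
a_*(b)=\frac{c_R^2\log^2b}{16\,b}.
\]
For each $\ve\in(0,1)$ there is $b_0=b_0(\ve,c)$ such that the following hold for $b\ge b_0$.
\begin{enumerate}
\item[(1)] If $a\ge(1+\ve)a_*(b)$, the PML is stable.
\item[(2)] If $a_j\le(1-\ve)a_*(b)$ for some $j<d$ with $M_j\ge1$, the PML is unstable.
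\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:long}
For any $c$, $\bs_1$ and $\bs_d$ there is $M_*$ such that the PML is unstable whenever $M_1\ge M_*$.
\end{theorem}

\begin{remark}
Suppose that the same layer is used on all faces, so that $\bs_j=\bs$. For large $\bs$, the critical ratio of half-width to depth is then $(16+o(1))\bs^2/(c_R^2\log^2\bs)$. Theorem \ref{thm:bal} gives a remedy for every shape of box: take $\bs_j$ proportional to $M_j$. In Theorem \ref{thm:sharp}(2) the growing mode is a Rayleigh wave whose evanescent tail gains energy in the bottom layer. That a PML can feed evanescent tails has been observed in electromagnetics \cite{DeiVal}.
\end{remark}

Our last result concerns accuracy. The layers may have any fixed positive thickness.

\begin{theorem}\label{thm:conv}
Fix $c$, the two boxes and $Q\ge1$. There are $C,\gamma,\bs_0>0$ with the following property. If $\bs_0\le\bs\le\bs_j\le Q\bs$ for all $j$, then the PML is stable, and for $f$ supported in $[0,\infty)\times\overline{\Bi}$,
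\[
\sup_{t>0}\|\tilde u(t)-u(t)\|_{L^\infty(\Bi)}+\|\tilde u-u\|_{L^2(\mathbb R_+\times\Bi)}\le Ce^{-\gamma\bs}\|f\|_{H^N(\mathbb R;L^2(\Bi))}.
\]
\end{theorem}

\begin{remark}
All four theorems concern roller walls; we make no claim about clamped walls. Stability as defined here does not exclude subexponential growth, although Theorem \ref{thm:conv} excludes any growth of the error in $\Bi$. We have not optimized $N$ or $\gamma$.
\end{remark}

By complex conjugation, it suffices to prove estimates for $\omega:=\Im s\ge0$. Square roots are principal, and we write $p=p_r+ip_i$ with $p_r,p_i$ real.

\section{Stability of the truncated problem}

\subsection{Green's function for an elastic waveguide}

For a normalizing parameter $k\ne0$, put
\begin{equation}\label{eq:X}
X_j(x_j)=\frac1k\Big(sx_j+\int_0^{x_j}\sigma_j\Big),\qquad h_j=X_j(M_j)=\frac{M_j(s+a_j)}k,\qquad h=h_d .
\end{equation}
In these variables the PML equation reads $(k^2-\nabla_X\cdot\sC\nabla_X)u=(k/s)^2f$. For $s,k>0$ this is a coercive problem in a real box. We derive our formulas in that case and then continue them in $s$.

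Consider first the plate $0<X_d<h$, with a free top and a roller bottom, and fields proportional to $e^{i\xi\cdot X'}$. For $\nu\in\{P,S\}$ put
\[
z=\xi\cdot\xi,\qquad\kappa_\nu=\sqrt{z+k^2/c_\nu^2},\qquad\cE_\nu=e^{-2\kappa_\nu h},\qquad T_\nu^\pm(X)=\frac{e^{-\kappa_\nu X}\pm e^{-\kappa_\nu(2h-X)}}{1-\cE_\nu}.
\]
The Neumann $(+)$ and Dirichlet $(-)$ Green's functions of $\kappa_\nu^2-\partial_X^2$ on $(0,h)$ are
\[
g_\nu^\pm(X,Y)=\frac{e^{-\kappa_\nu(X-Y)^+}\pm e^{-\kappa_\nu(X+Y)}\pm e^{-\kappa_\nu(2h-X-Y)}+e^{-\kappa_\nu(2h-(X-Y)^+)}}{2\kappa_\nu(1-\cE_\nu)} .
\]
Here $X=X_d(x_d)$ and $Y=X_d(y_d)$, and $(X-Y)^+$ is the increment of $X_d$ from the smaller to the larger of $x_d,y_d$. Suppose for a moment that the top is a roller too. Reflecting the free-space Green's tensor then gives
\[
\hat G^0_{ij}=\delta_{ij}g_S^{(j)}+k^{-2}D_iD_j\big(g_P^{(j)}-g_S^{(j)}\big),\qquad D=(i\xi,\partial_X),
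\]
where $(j)$ means $+$ for $j<d$ and $-$ for $j=d$. To free the top, we use
\[
U(X;\xi)=k^{-2}\Big(i\xi\Big[2\kappa_ST_S^+-\frac{2z+k^2}{\kappa_P}T_P^+\Big],\ (2z+k^2)T_P^--2zT_S^-\Big).
\]
The $P$ part of $e^{i\xi\cdot X'}U$ is a gradient and the $S$ part is divergence-free, so this field solves the homogeneous equation. Using $(T_\nu^\pm)'=-\kappa_\nu T_\nu^\mp$, one checks that its tangential traction vanishes at both ends, and that $U_d(h)=0$ and $U_d(0)=1$. Its normal stress at the top is $-\Lambda e^{i\xi\cdot X'}$, where
\begin{equation}\label{eq:Lam}
\Lambda(z,k,h)=k^{-2}\Big[\frac{(2z+k^2)^2}{\kappa_P}\coth\kappa_Ph-4z\kappa_S\coth\kappa_Sh\Big].
\end{equation}
Thus $\Lambda$ is the energy of $U$, and $U$ is orthogonal in energy to the fields whose vertical component vanishes at both ends. The Green's tensor of the plate is therefore
\begin{equation}\label{eq:G}
\hat G(\xi;X,Y)=\hat G^0+\frac{U(X;\xi)\,U(Y;-\xi)^T}{\Lambda}=\sum_{|\beta|\le2}(i\xi)^\beta g_\beta(z;X,Y).
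\end{equation}
The last equality collects the explicit powers of $\xi$, and defines the matrix kernels $g_\beta$.

We record three properties. First, the kernels $g_\beta$ are continuous across $x_d=y_d$, because the jumps of $\partial_Xg_P^\pm$ and $\partial_Xg_S^\pm$ cancel. Second, $g_\beta$, $U$ and $\Lambda$ are even in each $\kappa_\nu$, so they do not depend on the branch. Third, they are homogeneous under $(X,Y,h,\xi,k)\mapsto(tX,tY,th,\xi/t,k/t)$, with $\Lambda$ of degree $-1$. We may therefore choose $k$ as is convenient.

Following \cite{LLW}, extend $\sigma_j$ with period $2M_j$ for $j<d$. Extend $f$ across the walls $x_j=\pm M_j$ by reflection, with $f_j$ odd and the other components even. The solution in the box is the restriction of the solution in the plate, which has period $4h_j$ in $X_j$. The wave vectors that occur are
\[
\xi_m=\Big(\frac{\pi m_j}{2h_j}\Big)_{j<d},\qquad z_m=\xi_m\cdot\xi_m,\qquad m\in\mathbb Z^{d-1}.
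\]
Stability will be decided by the values of $\Lambda$ at these points. Taking $k=1$, we define
\begin{equation}\label{eq:Lm}
\Lambda_m(s)=\Lambda\Big(\sum_{j<d}\frac{\pi^2m_j^2}{4M_j^2(s+a_j)^2},\,1,\,s+b\Big).
\end{equation}

\subsection{Properties of $\Lambda$}\label{sec:Lam}

In this subsection $a$ and $b$ are arbitrary positive numbers, and $C$ depends only on $c$.

\begin{lemma}\label{lem:energy}
If $z\ge0$, $h>0$ and $\Re k>0$, then $|\Lambda(z,k,h)|\ge C^{-1}\Re k$.
\end{lemma}

\begin{proof}
Take a real $\xi$ with $|\xi|^2=z$. Integration by parts gives $\Lambda=E+k^2\|U\|^2$, where the elastic energy satisfies $E\ge C^{-1}\|U_d'\|^2$. Since $1=|U_d(0)|^2\le2\|U_d\|\|U_d'\|$, we get
\[
\Re(\bar k\Lambda)=(\Re k)\big(E+|k|^2\|U\|^2\big)\ge C^{-1}|k|\Re k .\qedhere
\]
\end{proof}

For the rest of this subsection let $k=1$ and $z=-p^2$, so that $\kappa_\nu=\sqrt{c_\nu^{-2}-p^2}$. Put $p_R=1/c_R$ and
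\[
A_P=\frac{(1-2p^2)^2}{\kappa_P},\qquad A_S=4p^2\kappa_S,\qquad\Lambda_\infty=A_P+A_S .
\]
Then \eqref{eq:Lam} becomes
\begin{equation}\label{eq:diff}
\Lambda=\Lambda_\infty+\sum_{\nu}\frac{2A_\nu\cE_\nu}{1-\cE_\nu}.
\end{equation}
The next lemma is a form of the classical uniqueness of the Rayleigh root; see \cite{Ach}.

\begin{lemma}\label{lem:ray}
For $p^2\notin[c^{-2},\infty)$ we have
\[
|\Lambda_\infty(p)|\ge\frac{|p^2-p_R^2|}{C(1+|p|)} .
\]
The continuation of $\Lambda_\infty$ from $p_i>0$ has a simple zero at $p_R$.
\end{lemma}

\begin{proof}
If $p^2\notin[0,\infty)$, put $w=(-p^2)^{-1/2}$. Then $\Lambda(1,w,h)\to w\Lambda_\infty(p)$ as $h\to\infty$, so $\Lambda_\infty(p)\ne0$ by Lemma \ref{lem:energy}. For $0\le p<1/c$ we have $\Lambda_\infty>0$.

Next consider the boundary values on either side of the cut. As $p\to1/c$, $A_P$ tends to infinity, or to zero if $c^2=2$, while $A_S$ has a positive limit. For $1/c<p\le1$, $A_P$ is imaginary, $A_S$ is real, and they do not both vanish. For $p>1$,
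\[
\kappa_P\Lambda_\infty=p^4F(p^{-2}),\qquad F(y)=(2-y)^2-4\sqrt{(1-y)(1-y/c^2)} .
\]
The function $F$ is strictly convex on $[0,1]$, with $F(0)=0$, $F'(0)<0$ and $F(1)=1$. So it has exactly one root $c_R^2$ in $(0,1)$, and this root is simple.

Finally, $\kappa_P\Lambda_\infty=-2(1-c^{-2})p^2+O(1)$ as $|p|\to\infty$. The bound follows by compactness.
\end{proof}

For $\Re s\ge0$ and $\omega\ge0$ define the sector
\[
\cS_a=\{p:\ p_r\ge0,\ p_i\ge\psi p_r\},\qquad\psi=\min(1,a/\omega),
\]
with $\psi=1$ if $\omega=0$. If $a_j\ge a$, then $i/(s+a_j)\in\cS_a$. The set $\{p^2:p\in\cS_a\}$ is a convex cone. Hence the first argument in \eqref{eq:Lm} equals $-p^2$ for some $p\in\cS_a$. Lemma \ref{lem:ray} also gives
\begin{equation}\label{eq:psi}
|\Lambda_\infty(p)|\ge\psi/C\qquad(p\in\cS_a).
\end{equation}

\begin{lemma}\label{lem:kap}
Let $p\in\cS_a$ and $0<\ell\le1$. Write $\kappa_\nu=\kappa_r-i\kappa_i$. Then $\kappa_r,\kappa_i\ge0$ and
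\begin{equation}\label{eq:kap}
\Re\big(\kappa_\nu(s\ell+b)\big)\ge C^{-1}\min\big(b,\sqrt{\ell ab}\big)(1+|p|).
\end{equation}
If $\omega\ge a$, the left side is also at least $\max(2\sqrt{\ell ab}\,p_r,\ \ell\omega\kappa_i)$.
\end{lemma}

\begin{proof}
We have $\kappa_r\ge0$ and
\[
\kappa_r\kappa_i=p_rp_i,\qquad\kappa_r^2-\kappa_i^2=c_\nu^{-2}+p_i^2-p_r^2,\qquad\kappa_r^2+\kappa_i^2\ge|p|^2-c_\nu^{-2}.
\]
In particular $\kappa_i\ge0$ and $\kappa_r\ge p_i$. The left side of \eqref{eq:kap} is at least $b\kappa_r+\ell\omega\kappa_i$. If $\omega\ge a$, this is at least $2\sqrt{\ell b\omega p_rp_i}\ge2\sqrt{\ell ab}\,p_r$. If $\omega<a$, it is at least $bp_i\ge bp_r$.

Let $q$ be the left side of \eqref{eq:kap} divided by $\min(b,\sqrt{\ell ab})$. In both cases $q\ge p_r$ and $q^2\ge\kappa_r^2\ge c^{-2}+p_i^2-p_r^2$. Hence $3q^2\ge c^{-2}+|p|^2$.
\end{proof}

\begin{lemma}\label{lem:thr}
For $\ve>0$ there is $b_0(\ve,c)$ such that, if $b\ge b_0$ and $a\ge(1+\ve)a_*(b)$, then
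\[
|\Lambda(-p^2,1,s+b)|\ge\tfrac12|\Lambda_\infty(p)|\qquad(\Re s\ge0,\ \omega\ge0,\ p\in\cS_a).
\]
\end{lemma}

\begin{proof}
Decreasing $a$ enlarges $\cS_a$, so we may assume that $\sqrt{ab}=\sqrt{1+\ve}\,\log b/(4p_R)$. For large $b$ this number lies in $[1,b]$. By Lemma \ref{lem:kap},
\[
\cE:=\max_\nu|\cE_\nu|\le e^{-\sqrt{ab}(1+|p|)/C}\le\tfrac12 .
\]
Use \eqref{eq:diff}, the inequality $|A_P|\le|\Lambda_\infty|+|A_S|$ and Lemma \ref{lem:ray}. They give
\begin{equation}\label{eq:rel}
\frac{|\Lambda-\Lambda_\infty|}{|\Lambda_\infty|}\le C\cE\Big(1+\frac{(1+|p|)^4}{|p^2-p_R^2|}\Big).
\end{equation}
Fix small $r,\vartheta>0$ such that
\[
\varrho:=(1-\vartheta)(1-r/p_R)\sqrt{1+\ve}>1,\qquad p_r^2-p_i^2\ge1+r\ \text{ for }|p-p_R|<r .
\]
For $|p-p_R|\ge r$, the right side of \eqref{eq:rel} tends to zero uniformly as $b\to\infty$.

Now let $p\in\cS_a$ with $|p-p_R|<r$. Then $p_i<p_r$, which forces $\omega>a$. Hence $|p^2-p_R^2|\ge2p_rp_i\ge2a/\omega$. Also $\kappa_i\ge\sqrt r$. A convex combination of the last two bounds in Lemma \ref{lem:kap} gives $\cE\le b^{-\varrho}e^{-2\vartheta\sqrt r\,\omega}$. Since $1/a\le b$,
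\[
\frac{\cE}{|p^2-p_R^2|}\le b^{1-\varrho}\,\omega e^{-2\vartheta\sqrt r\,\omega},
\]
which also tends to zero uniformly.
\end{proof}

\subsection{Properties of $g_\beta$ for large $z$}

In this subsection and the next, fix $\eta>0$ and let $\Re s\ge0$ and $|s|\ge\eta$. Constants may depend on $\eta$, $c$, the box and the profiles. In \eqref{eq:X} we choose
\[
k=\sqrt s\,\sqrt{s+\sigma_*}.
\]
The argument of $s+\sigma_j$ lies between those of $s$ and $s+\sigma_*$, and $\arg k$ is their mean. With $\phi=\frac12\arctan(\sigma_*/\eta)<\pi/4$, we therefore have
\begin{equation}\label{eq:rot}
|\arg X_j'|\le\phi,\qquad C^{-1}\le|X_j'|\le C,\qquad|X_j-x_j|\le C/|s|\ \text{ on each bounded interval}.
\end{equation}
Put $\chi=\pi/4-\phi$. We regard $g_\beta(z)$ as an integral operator in $x_d\in(0,1)$, with the measure $X_d'(y_d)\,dy_d$.

\begin{lemma}\label{lem:symb}
There is $C_1$ such that $g_\beta(z)$ is holomorphic for $|z|^{1/2}\ge C_1|s|$ and $|\arg z|\le\pi/2+\chi$. In this region,
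\[
\|g_\beta(z)\|_{L^2\to H^l}\le C|z|^{-1-(|\beta|-l)/2},\qquad l=0,1 .
\]
\end{lemma}

\begin{proof}
Let $\zeta=\sqrt z$, so that $|\arg(\zeta X_d')|\le\pi/2-\chi/2$. Keep $X_d$ fixed, and treat $k$ in \eqref{eq:G} as a free parameter with $|k|\le\epsilon|\zeta|$. If $\epsilon$ is small, then $\kappa_\nu=\zeta(1+O(\epsilon^2))$ and $\Re(\kappa_\nu X_d')\ge|\zeta|/C$. For large $|\zeta|$ we have $|\cE_\nu|\le\frac12$. The exponentials in the numerator of $g_\nu^\pm$ are at most $e^{-|\zeta||x_d-y_d|/C}$, and those in the numerator of $T_\nu^\pm$ are at most $e^{-|\zeta|x_d/C}$.

Each bracket that is multiplied by $k^{-2}$ in $\hat G^0$, $U$ and $\Lambda$ vanishes at $k=0$. These quantities are thus holomorphic in $k^2$ on the whole disc. By the maximum principle we may bound them on the circle $|k|=\epsilon|\zeta|$, where $|k|^{-2}\le C|\zeta|^{-2}$. The same applies to the difference between $\Lambda$ and its value with both hyperbolic cotangents replaced by one. This gives
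\[
\Lambda=2(1-c^{-2})\zeta\,\big(1+O(\epsilon^2)\big)+O\big(|\zeta|e^{-|\zeta|/C}\big).
\]
Hence $|\Lambda|\ge|\zeta|/C$ for large $|\zeta|$, and
\[
|\partial_X^lg_\beta|\le C|\zeta|^{l-1-|\beta|}e^{-|\zeta||x_d-y_d|/C},\qquad l=0,1 .
\]
For $C_1$ large, the actual value of $k$ lies in the disc and $|\zeta|$ is large enough. Schur's test completes the proof.
\end{proof}

\subsection{Construction of the solution operator}

\begin{prop}\label{prop:stab}
Suppose that $|\Lambda_m(s)|\ge C^{-1}(1+|s|)^{-1}$ for all $m$ and all $s$ with $\Re s\ge0$. Then the PML is stable.
\end{prop}

\begin{proof}
Fix a large $K$, and consider the half-annulus
\[
\Omega=\{s:\ \Re s\ge0,\ \eta\le|s|\le K/C_1\}.
\]
Put $z_0=2K^2$ and $t_0=1/z_0$. All constants below are independent of $K$.

\emph{Step 1: splitting the symbol.} We use the inversion formula for sectorial Laplace transforms; see for example \cite{Lub}. Let $g$ be holomorphic for $|\arg(z-z_0)|<\pi/2+\chi$, with $\|g(z)\|\le C|z-z_0|^{-\varrho}$ and $\varrho>0$. Then
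\[
g(z)=\int_0^\infty e^{-tz}\mu(t)\,dt\quad(\Re z>z_0),\qquad\|\mu(t)\|\le C't^{\varrho-1}e^{z_0t}.
\]
Here $\mu(t)=\frac1{2\pi i}\int e^{tz}g(z)\,dz$, taken along the rays $\arg(z-z_0)=\pm(\pi+\chi)/2$ joined by the arc $|z-z_0|=1/t$.

In this sector $|z|\ge\max(z_0,|z-z_0|)\cos\chi$, so Lemma \ref{lem:symb} applies to $g_\beta$. We obtain $\mu_\beta(t)$ with
\begin{equation}\label{eq:mu}
\|\mu_\beta(t)\|_{L^2\to H^l}\le Ct^{(|\beta|-l)/2}e^{z_0t},\qquad l=0,1 .
\end{equation}
Define
\[
r_{\beta,m}=g_\beta(z_m)-\int_0^{t_0}e^{-tz_m}\mu_\beta(t)\,dt .
\]
By \eqref{eq:rot}, $\Re z_m\ge|m|^2/C$. We claim that
\begin{equation}\label{eq:r}
\|r_{\beta,m}\|_{L^2\to H^1}\le CK^Ne^{-|m|^2/(CK^2)} .
\end{equation}
If $\Re z_m\ge2z_0$, then $r_{\beta,m}=\int_{t_0}^\infty e^{-tz_m}\mu_\beta\,dt$, and \eqref{eq:r} follows from \eqref{eq:mu}.

Otherwise $|m|\le CK$, and it suffices to bound $g_\beta(z_m)$ by $CK^N$. By homogeneity we may do this with $k=1$, and we may take $\omega\ge0$. Then $z_m=-p^2$ with $p\in\cS_a$ and $|p|\le CK$. The increments of $X_d$ lie in the closed first quadrant and $\kappa_\nu$ lies in the closed fourth quadrant. So every exponential in \eqref{eq:G} has modulus at most one. Lemma \ref{lem:kap} gives $|1-\cE_\nu|\ge1/C$ and $|\kappa_\nu|\ge\Re(\kappa_\nu h)/|h|\ge1/(CK)$. The only other denominator is $\Lambda_m(s)$, which is bounded below by hypothesis. This proves \eqref{eq:r}.

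\emph{Step 2: images and modes.} For functions $F(x')$ with periods $4M_j$, define
\[
W(t)F(x')=(4\pi t)^{-\frac{d-1}2}\int_{\mathbb R^{d-1}}\exp\Big(-\sum_{j<d}\frac{(X_j(x_j)-X_j(y_j))^2}{4t}\Big)F(y')\prod_{j<d}X_j'(y_j)\,dy' .
\]
When $F$ is a reflected source, this is the sum over all its complex images. By \eqref{eq:rot}, $\Re(X_j(x_j)-X_j(y_j))^2\ge|x_j-y_j|^2/C$. Schur's test therefore gives
\begin{equation}\label{eq:W}
\|\partial_{X'}^\beta W(t)\|_{L^2\to L^2}\le Ct^{-|\beta|/2},\qquad|\beta|\le3 .
\end{equation}
Define also
\[
P_mF=\frac{e^{i\xi_m\cdot X'}}{\prod_{j<d}4h_j}\int_{\text{one period}}e^{-i\xi_m\cdot Y'}F\,dY' ,
\]
where $Y'=(X_j(y_j))_{j<d}$. Since $X_j/h_j=x_j/M_j+O(1/|s|)$, we have $\|P_m\|\le Ce^{C|m|/|s|}$. Now set
\begin{equation}\label{eq:ewald}
\cR_K(s)=\frac{k^2}{s^2}\sum_{|\beta|\le2}\Big[\int_0^{t_0}\mu_\beta(t)\,\partial_{X'}^\beta W(t)\,dt+\sum_m(i\xi_m)^\beta r_{\beta,m}P_m\Big].
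\end{equation}
It acts on the reflected extension of $f$, and the result is restricted to $\Be$.

By \eqref{eq:mu} and \eqref{eq:W}, the integrand has norm at most $Ct^{-1/2}$ from $L^2$ to $H^1$. By \eqref{eq:r}, the series converges uniformly on $\Omega$, and
\begin{equation}\label{eq:RK}
\|\cR_K(s)\|_{L^2\to H^1}\le C+CK^N\sum_m(1+|m|)^3e^{-\frac{|m|^2}{CK^2}+\frac{C|m|}{|s|}}\le CK^Ne^{CK^2/|s|^2}.
\end{equation}
Hence $\cR_K$ is continuous on $\Omega$ and holomorphic in its interior.

\emph{Step 3: identification.} For real $s$, the $P_m$ are the Fourier projections on a real torus, and $W(t)=\sum_me^{-tz_m}P_m$. In that case \eqref{eq:ewald} equals $(k/s)^2\sum_m\hat G(\xi_m)P_m$, which is the solution operator. By the identity theorem and continuity, $\cR_K(s)f$ belongs to $V$ and solves \eqref{eq:var} for every $s\in\Omega$.

If $\mathfrak a_s(u,\cdot)=0$, then symmetry gives $\int Jf\cdot u=\mathfrak a_s(\cR_K(s)f,u)=0$ for all $f$, so $u=0$. The solution is thus unique, and $\cR_K(s)=\cR(s)$ does not depend on $K$ or $\eta$. For a given $s$, choose $K=2C_1|s|$ in \eqref{eq:RK}. This gives the required polynomial bound.
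\end{proof}

\subsection{Stability of the PML problem}

\begin{proof}[Proof of Theorem \ref{thm:bal}]
Put $w=s+b$ and $\theta=(\pi m_j/(2M_j))_{j<d}\in\mathbb R^{d-1}$. Since every $a_j$ equals $b$, homogeneity gives
\[
\Lambda_m(s)=\Lambda(|\theta|^2/w^2,1,w)=w^{-1}\Lambda(|\theta|^2,w,1).
\]
By Lemma \ref{lem:energy}, $|\Lambda_m(s)|\ge b/(C|s+b|)$. Proposition \ref{prop:stab} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Lemma \ref{lem:thr} and \eqref{eq:psi} give $|\Lambda_m(s)|\ge C^{-1}\min(1,a/|\omega|)$. Again Proposition \ref{prop:stab} applies.
\end{proof}

\section{Growing modes}

In this section $k=1$ and $m=m_1e_1$ with $m_1\ge1$.

\begin{lemma}\label{lem:mode}
If $\Lambda_m(s)=0$ for some $s$ with $\Re s>0$, the PML is unstable.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:kap}, $U(\cdot;\xi_m)$ is well defined. Let
\[
\varphi=\sum_\pm e^{\pm i\xi_{m,1}(X_1+h_1)}\,U(X_d;\pm\xi_m).
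\]
By the chain rule, $\varphi$ solves the homogeneous PML equation. The component $\varphi_1$ and the stress $\tau_{1d}$ contain the factor $\sin\xi_{m,1}(X_1+h_1)$, which vanishes at $X_1=\pm h_1$. If $d=3$, then $\varphi_2$, $\tau_{12}$ and $\tau_{23}$ vanish identically. So the roller conditions hold. The top is traction-free because $\Lambda_m(s)=0$.

Since $J/\alpha_j$ does not depend on $x_j$, integration by parts gives $\mathfrak a_s(\varphi,\cdot)=0$. On the surface $\varphi_d=2\cos\xi_{m,1}(X_1+h_1)$, so $\varphi$ is nonzero, even in the physical domain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}]
We first find a zero of $\zeta\mapsto\Lambda(\zeta^2,1,b)$ with $\Re\zeta>0$. It is a root of Papkovich--Fadle type, familiar from the theory of elastic strips. With $R_\pm=(2\zeta^2+1)^2\pm4\zeta^2\kappa_P\kappa_S$, formula \eqref{eq:Lam} gives
\[
2\kappa_P\sinh(\kappa_Pb)\sinh(\kappa_Sb)\,\Lambda=R_-\sinh\big((\kappa_P+\kappa_S)b\big)+R_+\sinh\big((\kappa_S-\kappa_P)b\big).
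\]
Let $v=2b\zeta$ range over the disc $|v-v_n|\le1$, where $v_n=\log(4\pi n)+i(2\pi n-\pi/2)$. As $n\to\infty$,
\[
\kappa_\nu=\zeta+\frac1{2c_\nu^2\zeta}+O(|\zeta|^{-3}),\qquad R_-\sim2(1-c^{-2})\zeta^2,\qquad R_+\sim8\zeta^4 .
\]
After division by $R_-$, the right side of the identity becomes
\[
\sinh(v+o(1))+v(1+o(1))=2\pi ni\,\big(1-e^{v-v_n}+o(1)\big).
\]
By Rouch\'e's theorem it has a zero in the disc for large $n$. There $\Re\kappa_\nu>0$, so the factor in front of $\Lambda$ does not vanish. This gives an isolated zero $\zeta_0$ with $\Re\zeta_0>0$.

Fix $m_1$ with $\Re(\pi m_1/(2\zeta_0))>\bs_1$. For $\zeta$ near $\zeta_0$ put
\[
s=\frac1{M_1}\Big(\frac{\pi m_1}{2\zeta}-\bs_1\Big).
\]
Then $\Re s>0$ and $\Lambda_m(s)=\Lambda(\zeta^2,1,b+s)$. As $M_1\to\infty$, this converges to $\Lambda(\zeta^2,1,b)$ uniformly near $\zeta_0$. Hurwitz's theorem gives a zero for all large $M_1$, and Lemma \ref{lem:mode} applies.
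\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
We may take $j=1$. Put
\[
\lambda=\log b,\qquad q_\nu=\sqrt{p_R^2-c_\nu^{-2}},\qquad\gamma_0=2p_R/q_S .
\]
All error terms below refer to $b\to\infty$, and are uniform in the other PML parameters. Since $M_1\ge1$, we can choose $m_1$ such that
\[
\theta:=\frac{\pi m_1}{2M_1}=\frac{p_R\lambda}{4q_S}+O(1).
\]
We look for a zero of the form
\[
p=p_R+v/b,\qquad s=i\theta/p-a_1,\qquad|v|=O(\lambda),\quad\Im v>0 .
\]
Then $\Lambda_m(s)=\Lambda(-p^2,1,b+s)$ and $\kappa_\nu=-i\sqrt{p^2-c_\nu^{-2}}$. Since $a_1=O(\lambda^2/b)$, we have $s=i\theta/p_R+O(\lambda^2/b)$. Taylor's formula gives
\begin{equation}\label{eq:Enu}
\cE_\nu=\exp\Big(2iq_\nu b-\frac{2q_\nu\theta}{p_R}+\frac{2ip_R}{q_\nu}v+O(\lambda^2/b)\Big).
\end{equation}
Define
\[
w_0=-\frac{2A_S(p_R)}{\Lambda_\infty'(p_R)}\,b\,e^{2iq_Sb-2q_S\theta/p_R},\qquad v_*=\frac{i\lambda}{2\gamma_0}.
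\]
Here $A_S(p_R)\ne0$, and $\Lambda_\infty'(p_R)\ne0$ by Lemma \ref{lem:ray}. Thus $\log|w_0|=\lambda/2+O(1)$. Choose $v_0$ with $w_0e^{i\gamma_0v_0}=v_*$ and $|\Re v_0|\le\pi/\gamma_0$. Then $v_0=v_*+O(\log\lambda)$.

On the disc $|v-v_0|\le1/\gamma_0$, \eqref{eq:Enu} gives $|\cE_S|=O(\lambda/b)$ and
\[
\log|\cE_P|=-\frac\lambda2\Big(\frac{q_P}{q_S}+\frac{q_S}{q_P}\Big)+o(\lambda).
\]
Since $q_P\ne q_S$, it follows that $\cE_P=o(1/b)$. By \eqref{eq:diff},
\[
\frac{b\,\Lambda_m(s)}{\Lambda_\infty'(p_R)}=v(1+o(1))-w_0e^{i\gamma_0v}(1+o(1))+o(1)=v_*\big(1-e^{i\gamma_0(v-v_0)}+o(1)\big).
\]
Rouch\'e's theorem gives a zero in the disc. At this zero,
\[
\Re s+a_1=\frac{\theta\,\Im p}{|p|^2}=(1+o(1))\frac{p_R\lambda}{4q_S}\cdot\frac{q_S\lambda}{4p_Rb}\cdot\frac1{p_R^2}=(1+o(1))\,a_*(b).
\]
Hence $\Re s\ge(\ve-o(1))a_*(b)>0$, and Lemma \ref{lem:mode} applies.
\end{proof}

\section{Convergence analysis}

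We now work under the assumptions of Theorem \ref{thm:conv}. Constants depend only on $c$, $Q$ and the boxes. Since $ab\ge\bs^2/C$, Theorem \ref{thm:sharp}(1) shows that the PML is stable for large $\bs$.

Take $k=1$ and $x,y\in\Bi$. Then the stretched points are $sx$ and $sy$, and $h=s+b$. Let $\hat G^\infty$ and $g_\beta^\infty$ be obtained from \eqref{eq:G} by dropping every exponential that contains $h$. They are the symbols of the half-space problem. Write $G_{\rm PML}$ and $G$ for the Green's tensors of the truncated and the original problem.

For real $s>0$, summation over the images gives
\begin{equation}\label{eq:images}
G_{\rm PML}(x,y)-G(x,y)=s^{d-2}\Big(I_0+\sum_{n\in\mathbb Z^{d-1}\setminus\{0\}}(I_n+I_n^\infty)\mathsf D_n\Big).
\end{equation}
Here $\mathsf D_n={\rm diag}((-1)^{n_1},\dots,(-1)^{n_{d-1}},1)$. The terms $I_n$ and $I_n^\infty$ are the inverse Fourier transforms of $\hat G-\hat G^\infty$ and $\hat G^\infty$, evaluated at the vector $\Delta_n$ with components
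\[
\Delta_{n,j}=sx_j-2n_jh_j-(-1)^{n_j}sy_j .
\]
We continue each term to $\Re s>0$, $\omega\ge0$. As in \cite{LLW}, the two kinds of image terms need different contours.

\subsection{Properties of $g_\beta^\infty$ and $g_\beta-g_\beta^\infty$}

We first fix a small $\epsilon>0$ and then take $\bs$ large. Constants written $C$ inside exponents do not depend on $\epsilon$. Put
\[
a'=\epsilon\bs,\qquad\psi=\min(1,a'/\omega),\qquad\cS=\cS_{a'},\qquad\cD_\delta=\{p:\ 0\le p_r\le3\delta(1+|p_i|)\}.
\]
Then $\psi\omega\le\epsilon\bs$ and $\psi\ge1/(1+|s|)$. Let $p_i^-=\max(-p_i,0)$. We write $\Pi$ for any factor bounded by $C_\epsilon(1+|s|)^N(1+|p|)^N$.

\begin{lemma}\label{lem:conv}
With $z=-p^2$, the following symbols are holomorphic in $p$ on the stated sets, and
\begin{align}
|g_\beta^\infty|&\le\Pi\,e^{C\epsilon\omega p_i^-}&&\text{on }\cS\cup\cD_\epsilon,\label{eq:ginf}\\
|g_\beta-g_\beta^\infty|&\le\Pi\,e^{-\sqrt\epsilon\,\bs(1+|p|)/C}&&\text{on }\cS\cup\cD_{\epsilon\psi}.\label{eq:gres}
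\end{align}
\end{lemma}

\begin{proof}
The exponentials in $g_\beta^\infty$ have the form $e^{-\kappa_\nu s\ell}$ with $0\le\ell\le2$. By \eqref{eq:G} and \eqref{eq:diff}, the difference $g_\beta-g_\beta^\infty$ is a finite sum of terms, each of which contains a factor $e^{-2\kappa_\nu(s\ell+b)}$ with $1-L_d\le\ell\le1$. The denominators are $\kappa_\nu$, $1-\cE_\nu$, $\Lambda_\infty$ and $\Lambda$.

On $\cS$ all the exponentials have modulus at most one. Lemma \ref{lem:kap}, with $a'$ in place of $a$, gives
\[
\Re\big(\kappa_\nu(s\ell+b)\big)\ge\sqrt\epsilon\,\bs(1+|p|)/C\qquad(1-L_d\le\ell\le1).
\]
In particular $1/|\kappa_\nu|\le|h|/\Re(\kappa_\nu h)\le\Pi$. Since $a'b\ge\epsilon b^2/Q$, Lemma \ref{lem:thr} applies for large $\bs$. With \eqref{eq:psi} it gives $2|\Lambda|\ge|\Lambda_\infty|\ge\psi/C$. This proves both bounds on $\cS$.

On $\cD_\delta$ with $\delta\le\epsilon$, we have
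\[
\Re\kappa_\nu\ge(1+|p|)/C,\qquad|p^2-p_R^2|\ge(1+|p|)^2/C,\qquad\Im\kappa_\nu=-\frac{p_rp_i}{\Re\kappa_\nu}\le C\delta p_i^- .
\]
Thus $|e^{-\kappa_\nu s\ell}|\le e^{C\delta\omega p_i^-}$, and \eqref{eq:ginf} follows from Lemma \ref{lem:ray}.

If $\delta=\epsilon\psi$, then $\delta\omega\le\epsilon^2\bs$. So $\Re(\kappa_\nu(s\ell+b))\ge\bs(1+|p|)/C$, and the resulting decay absorbs the factors $e^{C\epsilon^2\bs|p|}$. Inequality \eqref{eq:rel}, which requires only $\cE\le\frac12$, gives $2|\Lambda|\ge|\Lambda_\infty|$. This proves \eqref{eq:gres}.
\end{proof}

\subsection{Estimates of the image terms}

\begin{lemma}\label{lem:terms}
The terms in \eqref{eq:images} extend holomorphically to $\Re s>0$, $\omega>0$, and continuously to the positive real axis. For some $\gamma>0$ and all $n\ne0$,
\begin{align*}
|I_0|&\le C(1+|s|)^Ne^{-\gamma\bs},\\
|I_n^\infty|&\le C(1+|s|)^Ne^{-\gamma|n|\bs},\\
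|I_n|&\le C(1+|s|)^Ne^{-\gamma\bs-\gamma\psi|n|\bs}.
\end{align*}
\end{lemma}

\begin{proof}
\emph{The term $I_0$.} Put $w=s+a'$. For real $s$, the substitution $\xi=\theta/w$ gives
\[
I_0=(2\pi w)^{1-d}\int_{\mathbb R^{d-1}}(\hat G-\hat G^\infty)(\theta/w)\,e^{i\theta\cdot(x'-y')s/w}\,d\theta .
\]
For complex $s$ the corresponding point $p=i|\theta|/w$ lies in $\cS$. Since $|\Im(s/w)|\le a'/|w|$, the last factor is at most $e^{C\epsilon\bs|p|}$. For small $\epsilon$ it is absorbed by \eqref{eq:gres}. This proves the claims for $I_0$.

\emph{Complex distances.} Let $n\ne0$. Then $\Delta_{n,j}=\pm(s\ell_j+2|n_j|\bs_j)$, where
\[
2|n_j|(M_j-L_j)\le\ell_j\le C(1+|n_j|).
\]
Let $\mathbf u$ and $\mathbf v$ be the real and imaginary parts of the vector $(s\ell_j+2|n_j|\bs_j)_{j<d}$. Put $\rho=\rho_r+i\rho_i=\sqrt{\Delta_n\cdot\Delta_n}$. We have
\[
\rho_r\rho_i=\mathbf u\cdot\mathbf v,\qquad\rho_r^2-\rho_i^2=|\mathbf u|^2-|\mathbf v|^2,\qquad\rho_r^2+\rho_i^2\le|\mathbf u|^2+|\mathbf v|^2 .
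\]
Hence $\rho_r\le|\mathbf u|$ and $\rho_i\le|\mathbf v|$; compare \cite[Lemma 6.1]{ChenZheng}. The bounds on $\ell_j$ and $\bs_j$ give $\mathbf u\cdot\mathbf v\ge|\mathbf u||\mathbf v|/C$. It follows that
\begin{equation}\label{eq:rho}
\rho_r\ge|n|\bs/C,\qquad|n|\omega/C\le\rho_i\le C|n|\omega,\qquad|\Delta_n|\le C|\rho| .
\end{equation}

\emph{Contours.} Let $\Phi=e^{-p\rho}/(2p)$ if $d=2$, and $\Phi=K_0(p\rho)/(2\pi)$ if $d=3$. For real $\Delta\ne0$ and a rapidly decreasing function $g$,
\begin{equation}\label{eq:radial}
(2\pi)^{1-d}\int(i\xi)^\beta g(|\xi|^2)e^{i\xi\cdot\Delta}\,d\xi=\frac1{\pi i}\int_{-i\infty}^{i\infty}g(-p^2)\,\partial_\Delta^\beta\Phi\;p\,dp .
\end{equation}
For $d=3$ this follows from $K_0(-it)-K_0(it)=i\pi J_0(t)$. When $s$ is real and $x_d\ne y_d$, our symbols decay exponentially, so \eqref{eq:radial} applies. The set $x_d=y_d$ has measure zero and can be ignored. Define
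\[
\Gamma_\delta=\{\delta+t(\delta-i):t\ge0\}\cup\{\delta+t(1+2i\psi):t\ge0\},
\]
oriented upwards. The region between the imaginary axis and $\Gamma_\delta$ lies in $\cS\cup\cD_\delta$. For real $s$, Cauchy's theorem lets us move the contour in \eqref{eq:radial} to $\Gamma_\epsilon$ for $I_n^\infty$, and to $\Gamma_{\epsilon\psi}$ for $I_n$. For complex $s$ we define these terms by the resulting integrals.

On $\Gamma_\delta$ we have $p_r\ge\delta(1+|p|)/C$. On its upper ray, \eqref{eq:rho} gives
\[
p_i\rho_i\le2\psi p_r\rho_i\le C\epsilon\bs|n|p_r\le\tfrac12p_r\rho_r
\]
for small $\epsilon$. So on both rays
\[
\Re(p\rho)\ge\tfrac12p_r\rho_r+p_i^-\rho_i .
\]
In particular $1/\Re(p\rho)\le\Pi$. By \eqref{eq:rho}, the first and second derivatives of $\rho$ in $\Delta$ are bounded. Using $K_0(v)=\int_1^\infty e^{-vt}(t^2-1)^{-1/2}dt$, we obtain
\[
|p\,\partial_\Delta^\beta\Phi|\le\Pi\,e^{-p_r\rho_r/4-p_i^-\rho_i/2},\qquad|\beta|\le2 .
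\]

Since $\rho_i\ge\omega/C$, the factor $e^{-p_i^-\rho_i/2}$ absorbs the growth in \eqref{eq:ginf} for small $\epsilon$. The integrand of $I_n^\infty$ is thus at most $\Pi\,e^{-\epsilon|n|\bs(1+|p|)/C}$. By \eqref{eq:gres}, the integrand of $I_n$ is at most $\Pi\,e^{-\sqrt\epsilon\,\bs(1+|p|)/C-\epsilon\psi|n|\bs/C}$. Integration gives the stated bounds.

Finally, suppose that $\delta$ and $\psi$ in the definition of $\Gamma_\delta$ are changed by at most ten percent. The contour then stays in $\cS\cup\cD_\delta$, and these estimates persist. By Cauchy's theorem we may therefore freeze the contour in a neighbourhood of each $s$. This proves holomorphy and continuity.
\end{proof}

\subsection{Convergence of the source problem}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
We have $\sum_ne^{-\gamma\psi|n|\bs}\le C(1+|s|)^{d-1}$. By Lemma \ref{lem:terms}, the right side of \eqref{eq:images} therefore converges locally uniformly in $s$, and is bounded by $C(1+|s|)^Ne^{-\gamma\bs}$.

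Let $\cR_\infty(s)$ be the resolvent of the half-space problem. Both $\cR$ and $\cR_\infty$ are holomorphic in $\Re s>0$. On $\Bi\times\Bi$, the kernel of their difference is given by \eqref{eq:images} for real $s$. By the Schwarz reflection principle and the identity theorem, the same holds for $\omega>0$. After conjugation we obtain, for all $\Re s>0$ and all $F$ supported in $\overline{\Bi}$,
\begin{equation}\label{eq:final}
\|(\cR(s)-\cR_\infty(s))F\|_{L^\infty(\Bi)}\le C(1+|s|)^Ne^{-\gamma\bs}\|F\|_{L^2(\Bi)} .
\end{equation}

Take $F$ to be the Laplace transform of $f$, and invert along $\Re s=\eta$. Plancherel's theorem bounds the $L^2$ norm of $e^{-\eta t}(\tilde u-u)$ by $Ce^{-\gamma\bs}\|f\|_{H^N(\mathbb R;L^2)}$. The Cauchy--Schwarz inequality, with one more time derivative of $f$, bounds its supremum in the same way. The constants are uniform for $0<\eta\le1$, and letting $\eta\to0$ completes the proof.
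\end{proof}

The bound \eqref{eq:final} is uniform up to the imaginary axis. It therefore also gives exponential convergence of the time-harmonic PML solution to the limiting absorption solution, at every nonzero frequency.

\section{Conclusion}

For the isotropic elastic half-space, the classical Cartesian PML with roller walls is neither always stable nor always unstable. Equal mean absorption in all directions guarantees stability. For strong layers the transition to exponential growth occurs at $ab\sim c_R^2\log^2b/16$, and in a fixed box the method converges exponentially, uniformly in time.

Several questions remain. Clamped side walls do not admit our reflection argument. For a vertically stratified solid the zeros of the waveguide denominator require a new analysis, because backward guided waves can occur. It would also be useful to replace the subexponential bound inside the layers by a polynomial one.

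\end{document}
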